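\documentclass{amsart}
\usepackage{amssymb,amsmath,esint,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\Omega}
\newcommand{\ma}{\mathbf{a}}
\newcommand{\me}{\mathbf{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wz}{W_0^{1,p(\cdot)}}
\newcommand{\data}{\mathsf{data}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Double obstacle problems with measure data]{Gradient estimates for double obstacle problems with measure data: all growth exponents and a uniform log-H\"older threshold}
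\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global Calder\'on--Zygmund estimates for double obstacle problems of $p(x)$-Laplace type with measure data, for all $1<p^-\le p^+<\infty$ and all obstacles of finite energy. The log-H\"older constant of $p(\cdot)$ only has to lie below a threshold independent of the integrability exponent $q$. If it is at most a small multiple of $1/(1+q)$, the estimate is linear up to an explicit term involving the total size of the data. Planar examples show that the threshold, the order $1/q$ and the additional term are all necessary.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\OO\subset\R^n$, $n\ge2$, be a bounded domain and let $\mu$ be a finite signed Radon measure on $\OO$. This paper concerns the problem associated with
\begin{equation}\label{eq}
-\ddiv\ma(Du,x)=\mu\ \text{ in }\OO,\qquad u=0\ \text{ on }\partial\OO,
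\end{equation}
under the constraint $\psi_1\le u\le\psi_2$. The obstacles belong to $W^{1,p(\cdot)}(\OO)$, and we only ask that
\[
\A:=\{\varphi\in\wz(\OO):\psi_1\le\varphi\le\psi_2\text{ a.e.}\}\ne\emptyset .
\]
Either obstacle may also be absent. The exponent is defined on $\R^n$ and satisfies
\begin{equation}\label{p}
1<p^-\le p(\cdot)\le p^+<\infty,\qquad L:=\sup_{0<r\le R}\omega(r)\log\frac1r<\infty,
\end{equation}
where $0<R\le\frac14$ and $\omega$ is nondecreasing with $|p(x)-p(y)|\le\omega(|x-y|)$. The Carath\'eodory field $\ma$ is differentiable in $\xi\neq0$, and
\begin{equation}\label{growth}
|\ma(\xi,x)|+|\xi||D_\xi\ma(\xi,x)|\le\Lambda_1|\xi|^{p(x)-1},\quad
D_\xi\ma(\xi,x)\zeta\cdot\zeta\ge\Lambda_2|\xi|^{p(x)-2}|\zeta|^2 .
\end{equation}
Put $\data=(n,\Lambda_1,\Lambda_2,p^-,p^+)$. Then $\ma(0,x)=0$ and, for some $\Lambda=\Lambda(\data)$,
\begin{equation}\label{mono}
\begin{aligned}
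(\ma(\xi,x)-\ma(\zeta,x))\cdot(\xi-\zeta)&\ge\Lambda^{-1}(|\xi|+|\zeta|)^{p(x)-2}|\xi-\zeta|^2,\\
|\ma(\xi,x)-\ma(\zeta,x)|&\le\Lambda(|\xi|+|\zeta|)^{p(x)-2}|\xi-\zeta|.
\end{aligned}
\end{equation}
Solutions and data are extended by zero outside $\OO$. We write $\M$ for the Hardy--Littlewood maximal operator and $\M_1(\mu)(x):=\sup_{r>0}r|\mu|(B_r(x))/|B_r|$.

Our starting point is the main theorem of Byun, Cho and Park \cite{BCP}. They assume that $2-\frac1n<p^-\le n$, that $\Psi_i:=\ddiv\ma(D\psi_i,\cdot)\in L^1(\OO)$, and that $\ddiv\ma(Dg,\cdot)\in L^1(\OO)$ for some $g\in\A$. If $L$, the BMO seminorm of $\ma$ and the flatness constant of $\partial\OO$ are all small in dependence on $q\in(0,\infty)$, their estimate yields
\begin{equation}\label{old}
\int_\OO|Du|^q\,dx\le c\int_\OO\M_1(|\mu|+|\Psi_1|+|\Psi_2|)^{\frac q{p(x)-1}}dx+c(1+V)^{sq}.
\end{equation}
Here $V$ is the sum of $|\mu|(\OO)$ and the $L^1$ norms of $\Psi_1$, $\Psi_2$, $Dg$ and $\ddiv\ma(Dg,\cdot)$, and $s$ is an exponent larger than $\frac{n+1}{p^--1}$.

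We remove the restrictions on $p^-$, $\psi_i$ and $g$, and lower $s$ to any number larger than $\frac1{p^--1}$. We also show that $L^q$ regularity holds for \emph{every} $q$ under one smallness condition on $L$. Finally, we disprove the natural guess that \eqref{old} holds with a constant in place of its last term.

Solutions are understood in the sense of Scheven \cite{Sch}. Let $T_k(s):=\max\{-k,\min\{s,k\}\}$. If all $T_k(u)$ are Sobolev functions, $Du$ is defined by $DT_k(u)=\chi_{\{|u|<k\}}Du$; see \cite{B6}.

\begin{definition}\label{def-sol}
A measurable $u:\OO\to\R$ with $T_k(u)\in\wz(\OO)$ for all $k>0$ is a \emph{limit of approximating solutions} to $OP(\psi_1,\psi_2;\mu)$ if there are $\mu_i\in L^1(\OO)\cap W^{-1,p'(\cdot)}(\OO)$ with the following properties. First, $\mu_i\overset*\rightharpoonup\mu$ and $\limsup_i|\mu_i|(U)\le|\mu|(\overline U)$ for all open $U\subset\R^n$. Second, the solutions $z=u_i\in\A$ of
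\begin{equation}\label{vi}
\int_\OO\ma(Dz,x)\cdot D(\varphi-z)\,dx\ge\langle f,\varphi-z\rangle\quad\text{for all }\varphi\in\A
\end{equation}
with $f=\mu_i$ satisfy $u_i\to u$ a.e.\ and $Du_i\to Du$ in measure.
\end{definition}

The convergence required in \cite{BCP} implies this one along a subsequence. Existence is proved in Section~\ref{sec-ex}.

\begin{definition}
For $0<\delta\le\frac18$, we call $(\ma,\OO)$ \emph{$(\delta,R)$-vanishing} if the following hold for all $0<r\le R$.
\begin{enumerate}[\rm(i)]
\item For every ball $B$ of radius $r$,
\[
\fint_B\sup_{\xi\ne0}\Big|\frac{\ma(\xi,x)}{|\xi|^{p(x)-1}}-\fint_B\frac{\ma(\xi,y)}{|\xi|^{p(y)-1}}\,dy\Big|\,dx\le\delta .
\]
\item Every point of $\partial\OO$ is the origin of orthonormal coordinates in which
$B_r\cap\{y_n>\delta r\}\subset B_r\cap\OO\subset\{y_n>-\delta r\}$.
\end{enumerate}
\end{definition}

Each obstacle enters the estimates through a pair $(\nu_i,G_i)$, chosen in either of two ways:
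\begin{enumerate}[\rm(a)]
\item $\nu_i=0$ and $G_i=|D\psi_i|^{p(\cdot)}$;
\item $G_i=0$ and $\nu_i\ge0$ is a finite measure with $(-1)^i\ddiv\ma(D\psi_i,\cdot)\le\nu_i$ in $\mathcal D'(\OO)$.
\end{enumerate}
Choice (a) is always available. For an absent obstacle we take $(0,0)$. Set
\begin{gather*}
\nu:=|\mu|+\nu_1+\nu_2,\qquad G:=G_1+G_2,\\
m:=\nu(\OO),\qquad E:=\int_\OO G\,dx,\qquad K:=e+m+E,\\
\HH:=1+\M_1(\nu)^{\frac1{p(\cdot)-1}}+\M(G)^{\frac1{p(\cdot)}},\qquad
\KK_\varrho:=\Big(\frac m{\varrho^{n-1}}\Big)^{\frac1{p(\cdot)-1}}+\Big(\frac E{\varrho^n}\Big)^{\frac1{p(\cdot)}}.
\end{gather*}

\begin{theorem}\label{main}
Assume \eqref{p} and \eqref{growth}. Let $u$ be any limit of approximating solutions to $OP(\psi_1,\psi_2;\mu)$, and let $0<q<\infty$.
\begin{enumerate}[\rm(i)]
\item There are $L_0=L_0(\data)>0$, independent of $q$, and $\delta,N>0$, depending on $\data$ and $q$, such that if $L\le L_0$ and $(\ma,\OO)$ is $(\delta,R)$-vanishing, then
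\begin{equation}\label{est1}
\|Du\|_{L^q(\OO)}\le c\big(1+\|\HH\|_{L^q(\OO)}\big)^N,\qquad c=c(\data,q,R,\OO).
\end{equation}
\item Let $w\in A_\infty$. There are $\gamma=\gamma(\data,w)\in(0,1]$ and $\delta=\delta(\data,q,w)>0$ such that if $(\ma,\OO)$ is $(\delta,R)$-vanishing, $0<\varrho\le R$, and
\begin{equation}\label{small}
L\le\frac\gamma{1+q},\qquad\omega(\varrho)\log K\le\frac\gamma{1+q},
\end{equation}
then
\begin{equation}\label{est2}
\int_\OO|Du|^qw\,dx\le c\int_\OO(\HH+\KK_\varrho)^qw\,dx,\qquad c=c(\data,q,w).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[\rm(i)]
\item For $q>p^+$ the operator $\M$ is bounded on $L^{q/p(\cdot)}(\OO)$; see \cite{DHHR}. In this range, part (i) with choice (a) gives
\[
\M_1(\mu)^{\frac1{p(\cdot)-1}},\ D\psi_1,\ D\psi_2\in L^q(\OO)\quad\Longrightarrow\quad Du\in L^q(\OO).
\]
\item If $0<\varepsilon\le1$ and $L\le\varepsilon\gamma/(1+q)$, then $\varrho=RK^{-\varepsilon}$ satisfies \eqref{small}. In the setting of \cite{BCP}, use choice (b) with $\nu_1=(\Psi_1)_-$ and $\nu_2=(\Psi_2)_+$. Then $E=0$ and $m\le V$, so \eqref{est2} implies \eqref{old} with $s=\frac{1+(n-1)\varepsilon}{p^--1}$.
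\item For constant $p>1$ we may take $\varrho=R$. Multiplying $u$ by a large constant, and rescaling $\ma$ and the data accordingly, removes the summand $1$ from $\HH$. Thus, with $c$ depending also on $R$ and $\OO$,
\[
\int_\OO|Du|^qw\,dx\le c\int_\OO\Big(\M_1(\mu)^{\frac q{p-1}}+\M(|D\psi_1|^p+|D\psi_2|^p)^{\frac qp}\Big)w\,dx .
\]
\end{enumerate}
\end{remark}

For the next theorem let $n=2$, $\OO=B_1$ and $\ma(\xi,x)=|\xi|^{p(x)-2}\xi$. This pair is $(\delta,\delta)$-vanishing for every $\delta$. By an \emph{example} we mean a log-H\"older exponent with values in $[\frac74,\frac94]$ and a datum $\mu\in C_c^\infty(B_1)$ for which \eqref{eq} has a bounded weak solution $u$. Such a $u$ also solves the problem with sufficiently large constant obstacles. Put
\[
\mathcal R_q:=\int_\OO|Du|^q\,dx\Big/\Big(1+\int_\OO\M_1(\mu)^{\frac q{p(x)-1}}dx\Big).
\]

\begin{theorem}\label{sharp}
There are absolute constants $q_0$ and $C_0$ such that the following hold.
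\begin{enumerate}[\rm(i)]
\item For every $q>2$ there is an example with $Du\notin L^q(\OO)$.
\item For $q\ge q_0$, the ratio $\mathcal R_q$ is unbounded on the examples with $|\mu|(\OO)\le C_0$ and $\omega(r)\le C_0/(q\log\frac1r)$ for $0<r\le\frac14$.
\item Let $q\ge q_0$, and let $\omega$ be continuous, concave and strictly increasing with $\omega(0)=0$. For every large $\lambda$ there is an example with modulus $\omega$ such that
\[
|\mu|(\OO)\le C_0\lambda\quad\text{and}\quad\mathcal R_q\ge\frac{\epsilon^{-2}}{c(q)},\qquad\text{where }\ \omega(\epsilon)\log\lambda=\frac{C_0}q .
\]
\end{enumerate}
\end{theorem}

By (i), the threshold $L_0$ cannot be dropped. By (ii), the order $1/q$ in the first condition of \eqref{small} is optimal. By (iii), the term $\KK_\varrho$ cannot be deleted from \eqref{est2}, even for Lipschitz exponents, and a loss occurs at the scale given by the second condition of \eqref{small}, up to the value of $\gamma$. For fixed large $q$, the worst loss is therefore between two powers of $\log K$ if $\omega(r)=r$, and between two powers of $K^L$ if $\omega(r)=L/\log\frac1r$ near $0$ with $L$ small. We do not determine the best powers, nor the best $N$ and $\delta$.

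Let us compare with other work. Without obstacles, \eqref{old} goes back to Byun, Ok and Park \cite{BOP}; see Bui and Duong \cite{BD} for weights. Nguyen and Phuc \cite{NP} extended the weighted estimate for equations down to all constant $p>1$. For one obstacle and constant $p\le2-\frac1n$, Tran, Nguyen and Huynh \cite{TNH} obtained global estimates assuming $\ddiv\ma(D\psi,\cdot)\in L^1$ and $Du\in L^{2-p}$, and they suggested an extension to variable exponents. Byun, Song and Youn \cite{BSY1,BSY2} proved interior potential estimates for one irregular obstacle, constant $p>1$ and autonomous $\ma$. Weighted estimates for two irregular obstacles with Orlicz growth and finite energy data are given in \cite{XF}. In the variable exponent estimates known to us, such as \cite{AM,DS,BOP,BCP}, the constant $L$ must tend to zero with $R$ or be small in dependence on $q$.

The proof has two main ingredients. Lemma~\ref{lem-eq} converts the variational inequality into an approximate equation with unconstrained test functions. Lemma~\ref{lem-comp} shows that a perturbation of size $t$ raises the level of the gradient only by a factor $1+O(t)$, so that perturbations of size $1/q$ are harmless in $L^q$. Once $Du\in L^{q/2}$ is known, the variation of $p(\cdot)$ is a perturbation of size $O(L/q)$ at small scales, and the integrability can be doubled. A linear relation between the oscillation of coefficients and $1/q$ was found earlier, by a different method, for the weighted $p$-Laplacian with divergence data \cite{BDGP,BBDL}.

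Section~\ref{sec-pre} collects auxiliary results. Section~\ref{sec-ex} contains the approximate equation and the existence proof, and Section~\ref{sec-comp} the comparison estimates. The two theorems are proved in Sections~\ref{sec-main} and~\ref{sec-sharp}.

\section{Preliminaries}\label{sec-pre}

Unless stated otherwise, $c\ge1$ depends only on $\data$. We refer to \cite{DHHR} for variable exponent spaces. If $U$ is open, $\zeta\in W^{1,p(\cdot)}(U)$ and $0\le\zeta\le\varphi\le1$ with $\varphi\in\wz(U)$, then $\zeta\in\wz(U)$. By truncation and mollification, $\zeta$ is a limit in this space of functions in $C_c^\infty(U;[0,1])$.

If $(\ma,\OO)$ is $(\delta,R)$-vanishing, then
\begin{equation}\label{density}
|B_r(x)|\le c(n)|\OO\cap B_r(x)|\qquad\text{for }x\in\OO,\ r\le R .
\end{equation}
For $w\in A_\infty$, the operator $\M$ is bounded on $L^s(w)$ for some $s<\infty$. Also, there is $\varepsilon_w>0$ such that $w(F)\le\frac12w(Q)$ whenever $Q$ is a cube, $F\subset Q$ and $|F|\le\varepsilon_w|Q|$. Our constants depend on $w$ only through these two facts.

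The first lemma is a local form of the truncation estimate in \cite{B6}.

\begin{lemma}\label{lem-weak}
There are $\theta,\delta_0\in(0,\frac18]$, depending only on $n,p^\pm$, with the following property. Let $B=B_1$ or $B=B_6$, let $\osc_Bp\le\delta_0$, and let $z\in W^{1,1}(B)$. Suppose that $\{z\ge0\}$ and $\{z\le0\}$ both have measure at least $|B|/4$, and that $\int_B|DT_k(z)|^{p(x)}dx\le Mk$ for all $k\ge1$. Then, with $c=c(n,p^\pm,M)$,
\[
|\{|z|\ge k\}|\le ck^{1-p^-}\quad(k\ge1),\qquad\int_B|Dz|^{(1+\theta)(p(x)-1)}dx\le c .
\]
\end{lemma}

\begin{proof}
Let $p_1=\inf_Bp$ and $n'=\frac n{n-1}$. The Sobolev--Poincar\'e inequality for $(T_kz)_\pm$ gives $\|T_kz\|_{n'p_1}\le ck^{1/p_1}$. Hence $|\{|z|\ge k\}|\le ck^{-n'(p_1-1)}$, and for $s\ge1$,
\[
|\{|Dz|>s\}|\le ck^{-n'(p_1-1)}+cks^{-p_1}.
\]
Taking $k=s^{p_1/(1+n'(p_1-1))}$ bounds this by $cs^{-\beta}$, where $\beta=(p_1-1)\frac{np_1}{np_1-1}$. With $\theta=1/(4np^+)$ we have $\beta\ge(1+4\theta)(p_1-1)$. It remains to choose $\delta_0$ so small that $(1+\theta)(p(x)-1)\le(1+2\theta)(p_1-1)$ on $B$.
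\end{proof}

To treat interior and boundary points together, we let either $D_r=B_r$ and $\Gamma_r=\emptyset$ for all $r$, or $D_r=B_r\cap\{y_n>0\}$ and $\Gamma_r=B_r\cap\{y_n=0\}$ for all $r$. The reference problem is
\begin{equation}\label{ref}
\ddiv A(Dv)=0\ \text{ in }D_3,\qquad v=0\ \text{ on }\Gamma_3,\qquad\int_{D_3}|Dv|^{p_0}dy\le M,
\end{equation}
where $A=A(\xi)$ satisfies $A(0)=0$ and \eqref{mono} with a constant exponent $p_0\in[p^-,p^+]$. We use two classical results.

\begin{lemma}[\cite{Tol,Lie}]\label{lem-C1}
A weak solution $v\in W^{1,p_0}(D_3)$ of \eqref{ref} belongs to $C^{1,\alpha}(\overline{D_{5/2}})$. The exponent $\alpha>0$ and a bound for $\|Dv\|_{C^{0,\alpha}(\overline{D_{5/2}})}$ depend only on $\data$ and $M$.
\end{lemma}

This is usually stated for $A\in C^1(\R^n\setminus\{0\})$. To cover our case, replace $A$ by $\int A(\xi+\varepsilon|\xi|\zeta)\phi(\zeta)\,d\zeta$ with a mollifier $\phi$. For small $\varepsilon$ this field satisfies \eqref{growth} with uniform constants and differs from $A$ by at most $c\varepsilon|\xi|^{p_0-1}$. The corresponding solutions with boundary values $v$ therefore converge to $v$.

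\begin{lemma}[De Giorgi; see {\cite[Chapter 7]{Giu}}]\label{lem-DG}
Let $z\in W^{1,2}(D_r)$ with $z\le0$ on $\Gamma_r$, and let $X\in L^2(D_r;\R^n)$ be divergence free. If $X\cdot Dz\ge M^{-1}|Dz|^2$ and $|X|\le M|Dz|$ a.e.\ on $\{z>0\}$, then for $r'<r$,
\[
\sup_{D_{r'}}z\le c(n,M,r,r')\int_{D_r}z_+\,dy .
\]
\end{lemma}

\section{Existence of a limit of approximating solutions}\label{sec-ex}

In this section and the next, $z\in\A$ solves \eqref{vi} with $f\in L^1(\OO)\cap W^{-1,p'(\cdot)}(\OO)$, and $\nu_f:=|f|\,dx+\nu_1+\nu_2$. For choice (b), the following lemma is a form of the Lewy--Stampacchia inequality. For choice (a) we use the same kind of test function, but keep the parameter $s$ positive.

\begin{lemma}\label{lem-eq}
Let $U\subset\R^n$ be open, $\varphi\in\wz(\OO\cap U)$, $|\varphi|\le1$ and $s>0$. Then
\begin{equation}\label{approx}
\Big|\int\ma(Dz,x)\cdot D\varphi\,dx\Big|\le2\nu_f(U)+\frac cs\int_U\big((s|D\varphi|)^{p(x)}+G\big)\,dx .
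\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\varphi\ge0$. Write $\varphi=\varphi_1+\zeta$ with $\varphi_1=\min\{\varphi,(z-\psi_1)/s\}$. Since $z-s\varphi_1\in\A$, we have $\int\ma(Dz,x)\cdot D\varphi_1\,dx\le\int_U|f|\,dx$. If $\psi_1$ is absent, then $\zeta=0$. Otherwise,
\[
D\zeta=\chi_{S_s}\Big(D\varphi-\frac{Dz-D\psi_1}s\Big),\qquad S_s:=\{z-\psi_1<s\varphi\}\subset U .
\]
For choice (a), coercivity and Young's inequality give, on $S_s$,
\begin{align*}
s\,\ma(Dz,x)\cdot D\zeta&\le\Lambda|Dz|^{p(x)-1}(s|D\varphi|+|D\psi_1|)-\Lambda^{-1}|Dz|^{p(x)}\\
&\le c\big((s|D\varphi|)^{p(x)}+G_1\big).
\end{align*}
For choice (b) we have $\int\ma(D\psi_1,x)\cdot D\zeta\,dx\le\nu_1(U)$, so monotonicity gives
\[
\int\ma(Dz,x)\cdot D\zeta\,dx\le\nu_1(U)+\int_{S_s}(\ma(Dz,x)-\ma(D\psi_1,x))\cdot D\varphi\,dx .
\]
In this case we let $s\to0$. The sets $S_s$ decrease to a subset of $\{z=\psi_1\}$, where $Dz=D\psi_1$ a.e., so the last integral tends to zero. In all cases,
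\[
\int\ma(Dz,x)\cdot D\varphi\,dx\le\nu_f(U)+\frac cs\int_U\big((s|D\varphi|)^{p(x)}+G\big)\,dx\quad\text{for every }s>0 .
\]
The same argument for $-z$, $-\psi_2$ and $-\ma(-\xi,x)$ bounds the negative of the left-hand side. For general $\varphi$, apply these bounds to $\varphi_+$ and $\varphi_-$.
\end{proof}

For $l\in\R$ and $k>0$, take $U=\R^n$, $\varphi=(T_k(z-l)-T_k(-l))/(2k)$ and $s=2ks_0$ in \eqref{approx}. For small $s_0=s_0(\data)$ the gradient term on the right is absorbed, and we obtain
\begin{equation}\label{energy}
\int_{\{|z-l|<k\}}|Dz|^{p(x)}dx\le c\big(k\nu_f(\OO)+E\big).
\end{equation}

\begin{lemma}
Under \eqref{p} and \eqref{growth}, the problem $OP(\psi_1,\psi_2;\mu)$ has a limit of approximating solutions.
\end{lemma}

\begin{proof}
We follow \cite{B6,Sch}. Let $\mu_i$ be the restrictions to $\OO$ of mollifications of $\mu$. They have the first property in Definition~\ref{def-sol}, and the solutions $u_i$ exist by the theory of monotone operators. By \eqref{energy}, each sequence $T_k(u_i)$ is bounded in $\wz(\OO)$. By Poincar\'e's inequality, $|\{|u_i|\ge k\}|\le Ck^{1-p^-}$ for $k\ge1$, uniformly in $i$. Hence a subsequence converges a.e.\ to a finite function $u$, with $T_k(u_i)\rightharpoonup T_k(u)$ in $\wz(\OO)$. Moreover, $\sup_i|\{|Du_i|>M\}|\to0$ as $M\to\infty$.

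Testing with $u_i+T_k(u_j-u_i)$ and $u_j+T_k(u_i-u_j)$ gives
\[
\int_{\{|u_i-u_j|<k\}}(\ma(Du_i,x)-\ma(Du_j,x))\cdot(Du_i-Du_j)\,dx\le2k|\mu|(\OO).
\]
Where $|Du_i|,|Du_j|\le M$ and $|Du_i-Du_j|\ge\varepsilon$, the integrand has a positive lower bound. Letting $i,j\to\infty$, then $k\to0$, and then $M\to\infty$ shows that $Du_i$ is Cauchy in measure. The weak convergence of the truncations identifies its limit as $Du$.
\end{proof}

\section{Comparison estimates}\label{sec-comp}

We first refine the Lipschitz bound for the reference problem. It is essential that the leading constant equals $1$ and that the error is linear in $\tau$.

\begin{lemma}\label{lem-lip}
Let $v$ solve \eqref{ref}, and suppose that $\int_{D_3}(|Dv|^{p_0-1}-1)_+\,dy\le\tau$ for some $\tau>0$. Then $|Dv|\le1+c\tau$ in $D_1$, where $c=c(\data,M)$.
\end{lemma}

\begin{proof}
Constants may depend on $M$. By Lemma~\ref{lem-C1}, $|Dv|\le c$ in $D_{5/2}$. We may therefore assume that $\tau$ is small, and we have
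\begin{equation}\label{exc}
\int_{D_{5/2}}(|Dv|-1)_+\,dy\le c\tau .
\end{equation}

\emph{Step 1. The flat boundary.} We claim that $|Dv|\le1+c_2\tau$ on $\Gamma_2$. Only the half-ball case needs a proof. Integration along vertical segments and \eqref{exc} give $\int_{D_{5/2}}(v-y_n)_+\,dy\le c\tau$. Since $1\le|Dv|+|\me_n|\le c$, Lemma~\ref{lem-DG} applies to $v-y_n$ with $X=A(Dv)-A(\me_n)$. Thus $v\le y_n+c_1\tau$ in $D_{9/4}$.

Fix $\bar y\in\Gamma_2$. On the cylinder $Z=\{|y'-\bar y'|<\frac18,\ 0<y_n<\frac18\}$ consider
\[
P(y)=y_n+64c_1\tau\big(|y'-\bar y'|^2+N_1y_n(\tfrac14-y_n)\big),\qquad N_1\ge1 .
\]
Then $v\le P$ on $\partial Z$. On $B_{1/2}(\me_n)$ the field $A$ is Lipschitz and uniformly monotone. We can thus fix $N_1=N_1(\data)$ such that $\sum_{i<n}\partial_iA^i\le N_1\partial_nA^n$ a.e.\ there. For small $\tau$, the invertible affine map $DP$ sends $Z$ into $B_{1/2}(\me_n)$, and so $\ddiv A(DP)\le0$ in $Z$. The comparison principle gives $v\le P$ in $Z$. As $v(\bar y)=P(\bar y)=0$, we get $\partial_nv(\bar y)\le1+c_2\tau$. The same argument applies to $-v$, and the tangential derivatives vanish on $\Gamma_2$. This proves the claim.

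\emph{Step 2. Difference quotients.} Let $\me$ be a unit vector with $\me\cdot\me_n\ge0$. For small $h>0$ and $y\in D_2$, put
\[
v_h(y)=\frac{v(y+h\me)-v(y)}h,\qquad X_h(y)=\frac{A(Dv(y+h\me))-A(Dv(y))}h .
\]
By Step 1 and the uniform continuity of $Dv$, for small $h$ we have $|v_h|\le\kappa:=1+2c_2\tau$ on $\Gamma_2$, and $|Dv|\ge\frac12$ wherever $|v_h|>\kappa$. By \eqref{mono}, Lemma~\ref{lem-DG} applies to $\pm v_h-\kappa$ and $\pm X_h$. It gives
\[
\sup_{D_1}|v_h|\le\kappa+c\int_{D_2}(|v_h|-1)_+\,dy .
\]
Letting $h\to0$ and using \eqref{exc}, we find $|\me\cdot Dv|\le1+c\tau$ in $D_1$.
\end{proof}

We measure the excess of the gradient over a level $\lambda>0$ by
\[
\EE_\lambda[z]:=\big((|Dz|/\lambda)^{p(\cdot)-1}-1\big)_+ .
\]
The next lemma is proved by compactness. For measure data, compactness of this kind is used in \cite{KM}. The Young measures and the div--curl inequality \eqref{divcurl} follow an idea of \cite{DHM}.

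\begin{lemma}\label{lem-comp}
There is $c_*=c_*(\data)\ge1$ such that for all $0<t\le\tau\le1$ one can find $\delta=\delta(\data,t,\tau)\in(0,\delta_0]$ with the following property. Let $(\ma,\OO)$ be $(\delta,R)$-vanishing, $x_0\in\OO$, $80r\le R$, $B=B_{80r}(x_0)$ and $\lambda\ge1$. Assume that
\begin{gather}
\osc_Bp\le\delta,\qquad(\osc_Bp)\log\lambda\le t,\qquad\int_B\EE_\lambda[z]\,dx\le2\tau r^n,\label{h1}\\
\nu_f(B)\le\delta\lambda^{p(x_0)-1}r^{n-1},\qquad\int_BG\,dx\le\delta\lambda^{p(x_0)}r^n.\label{h2}
\end{gather}
Then
\begin{equation}\label{concl}
\int_{B_r(x_0)}\EE_{(1+c_*\tau)\lambda}[z]\,dx\le c_*tr^n .
\end{equation}
\end{lemma}

\begin{proof}
The constant $c_*$ is chosen at the end, and no other constant depends on it. Suppose that, for some $t$ and $\tau$, there is a sequence of problems satisfying the hypotheses with $\delta=\delta_j\to0$ and violating \eqref{concl}. We pass to subsequences without further mention.

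\emph{Step 1. Scaling.} If $B_{8r}(x_0)\subset\OO$, put $(x_1,r_1)=(x_0,r)$. Otherwise choose $x_1\in\partial\OO\cap B_{8r}(x_0)$, put $r_1=9r$, and use the Reifenberg coordinates of $B_{8r_1}(x_1)$. In both cases $B_r(x_0)\subset B_{r_1}(x_1)$ and $B_{8r_1}(x_1)\subset B$. We may assume that the same case occurs for all $j$. The sets $D_\rho$ are balls in the first case and half-balls in the second. For the $j$th problem write $x=x_1+r_1y$, let $\OO_j$ be the rescaled domain, and set
\begin{gather*}
z_j(y)=\frac{z(x)}{\lambda r_1},\qquad p_j(y)=p(x),\qquad b_j(y)=\lambda^{p(x)-p(x_0)},\\
\ma_j(\xi,y)=\lambda^{1-p(x)}\ma(\lambda\xi,x),\qquad g_j=b_j\ma_j(Dz_j,\cdot).
\end{gather*}
In the first case we subtract from $z_j$ a median over $B_6$. In the second, $z_j=0$ on $B_8\cap\{y_n<-8\delta_j\}$.

By \eqref{h1}, on $B_8$ we have $e^{-1}\le b_j\le e$ and $|b_j-1|\le2t$, the exponents $p_j$ converge uniformly to a constant $p_0$, and $\int_{B_8}|g_j|\,dy\le c$. Lemma~\ref{lem-eq} with parameter $s\lambda r_1$, together with \eqref{h2}, gives
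\begin{equation}\label{approxj}
\Big|\int g_j\cdot D\varphi\,dy\Big|\le2\delta_j+\frac cs\Big(\int(s|D\varphi|)^{p_j}dy+\delta_j\Big)
\end{equation}
for $s>0$ and $\varphi\in W_0^{1,p_j(\cdot)}(\OO_j\cap B_8)$ with $|\varphi|\le1$. Letting $j\to\infty$ and then $s\to0$, we see that for $\varphi_j$ in these spaces,
\begin{equation}\label{zero}
\sup_j\Big(\|\varphi_j\|_\infty+\int|D\varphi_j|^{p_j}dy\Big)<\infty\quad\Longrightarrow\quad\int g_j\cdot D\varphi_j\,dy\to0 .
\end{equation}

The averages over $B_8$ of $\ma_j(\xi,\cdot)/|\xi|^{p_j-1}$ are uniformly bounded and locally equi-Lipschitz in $\xi\ne0$. By the Arzel\`a--Ascoli theorem and the BMO condition, there is a field $A=A(\xi)$ such that $\ma_j(\cdot,y)\to A$ locally uniformly in $\R^n$ for a.e.\ $y\in B_8$. It satisfies $A(0)=0$ and \eqref{mono} with exponent $p_0$.

\emph{Step 2. Passage to the limit.} Test \eqref{approxj} with $\eta T_k(z_j)/k$, where $k\ge1$ and $\eta\in C_c^\infty(B_8;[0,1])$ equals $1$ on $B_6$. For $s\le1$, the number $I=k^{-1}\int\eta|DT_k(z_j)|^{p_j}dy$ satisfies $I\le cs^{p^--1}I+c/s$. Hence $I\le c$. For large $j$, Lemma~\ref{lem-weak} gives
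\begin{equation}\label{tight}
|B_6\cap\{|z_j|\ge k\}|\le ck^{1-p^-},\qquad\int_{B_6}|Dz_j|^{(1+\theta)(p_j-1)}dy\le c .
\end{equation}
By Rellich's theorem for the truncations, $z_j$ converges a.e.\ in $B_6$ to a function with the same tail bound. From now on we denote this limit by $z$.

The sequence $(b_j,Dz_j)$ is tight. It thus generates a Young measure, that is, a family of probability measures in the variables $(b,\xi)$ indexed by $y\in B_6$; see \cite{Mul}. We write $\av{\cdot}$ for integration against it. Equi-integrable compositions with continuous functions converge weakly in $L^1$ to their averages, and integrals of nonnegative lower semicontinuous functions obey Fatou's inequality. The integrands may also depend on $z_j$, $p_j$ and $g_j$, since $z_j\to z$, $p_j\to p_0$ and $g_j-b_jA(Dz_j)\to0$ in measure. In particular,
\[
g_j\rightharpoonup g:=\av{bA(\xi)}\ \text{ in }L^{1+\theta}(B_6),\qquad
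DT_k(z)=\chi_{\{|z|<k\}}\av\xi\ \text{ for a.e. }k,
\]
and $\|\av{|\xi|^{p_0-1}}\|_{L^{1+\theta}(B_6)}\le c$. On $B_6\setminus D_6$ we have $z=0$, and the Young measure is concentrated on $\{\xi=0\}$. By \eqref{zero}, $\ddiv g=0$ in $D_6$.

For $0<\beta\le1$ let $h(s)=\operatorname{sign}(s)\big((1+|T_k(s)|)^\beta-1\big)$. Choose the lower semicontinuous version of $h'$. Applying \eqref{zero} to $\eta h(z_j)$, with $0\le\eta\in C_c^\infty(B_6)$, we obtain
\begin{equation}\label{limit}
\int\eta h'(z)\av{bA(\xi)\cdot\xi}\,dy\le-\int h(z)\,g\cdot D\eta\,dy .
\end{equation}

\emph{Step 3. The limit has bounded energy.} We use a finite Moser iteration. Let $Z=1+|z|$ and $I(\beta,\rho)=\int_{B_\rho}Z^\beta\av{|\xi|^{p_0-1}}\,dy$. H\"older's inequality and the tail bound give $I(\beta_0,6)\le c$ for some $\beta_0=\beta_0(\data)\in(0,1)$.

Suppose that $I(\beta,\rho)\le c$, where $\beta_0\le\beta\le1$, and let $3\le\rho'<\rho\le6$. With constants depending on $\rho-\rho'$, letting $k\to\infty$ in \eqref{limit} yields
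\begin{equation}\label{moser}
\int_{B_{\rho'}}Z^{\beta-1}\av{|\xi|^{p_0}}\,dy\le c .
\end{equation}
By Jensen's inequality, the gradients of $(1+|T_kz|)^{(\beta+p_0-1)/p_0}$ are bounded in $L^{p_0}(B_{\rho'})$. By the tail bound, these functions are at most $c$ on half of $B_{\rho'}$. Sobolev's inequality thus gives $\int_{B_{\rho'}}Z^{n'(\beta+p_0-1)}dy\le c$, where $n'=\frac n{n-1}$. For $\beta'=\beta+\frac{p_0-1}{(n-1)p_0}$, Young's inequality gives
\[
Z^{\beta'}|\xi|^{p_0-1}\le Z^{\beta-1}|\xi|^{p_0}+Z^{\beta+n'(p_0-1)} .
\]
Therefore $I(\min\{\beta',1\},\rho')\le c$. After a number of steps bounded in terms of $\data$, we reach $I(1,4)\le c$. Then \eqref{moser} gives
\begin{equation}\label{finite}
\int_{B_3}\av{|\xi|^{p_0}}\,dy\le c .
\end{equation}

Consequently $z\in W^{1,p_0}(B_3)$, $Dz=\av\xi$, $z=0$ on $\Gamma_3$ and $g\in L^{p_0'}(B_3)$. For $0\le\eta\in C_c^\infty(D_3)$ we now have $\int g\cdot D(\eta z)\,dy=0$. Taking $\beta=1$ and $k\to\infty$ in \eqref{limit}, we conclude that
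\begin{equation}\label{divcurl}
\av{bA(\xi)\cdot\xi}\le g\cdot Dz\quad\text{a.e. in }D_3 .
\end{equation}

\emph{Step 4. Comparison.} Let $v\in z+W_0^{1,p_0}(D_3)$ solve $\ddiv A(Dv)=0$. By \eqref{finite}, it satisfies \eqref{ref} with $M=c$. By \eqref{divcurl},
\[
\int_{D_3}\av{(bA(\xi)-A(Dv))\cdot(\xi-Dv)}\,dy\le\int_{D_3}(g-A(Dv))\cdot(Dz-Dv)\,dy=0 .
\]
Put $\Sigma=|\xi|+|Dv|$ and
\[
W=\int_{D_3}\av{\Sigma^{p_0-2}|\xi-Dv|^2}\,dy,\qquad J=\int_{D_3}\av{\Sigma^{p_0-1}|\xi-Dv|}\,dy .
\]
The last inequality, \eqref{mono} and $|b-1|\le2t$ give $W\le ctJ$. The Cauchy--Schwarz inequality and \eqref{finite} give $J\le cW^{1/2}$. Hence $J\le ct$.

For $\kappa\ge1$ let $F_\kappa(\xi)=((|\xi|/\kappa)^{p_0-1}-1)_+$. Then
\[
|F_\kappa(\xi)-F_\kappa(Dv)|\le c\chi_{\{\Sigma\ge1\}}\Sigma^{p_0-2}|\xi-Dv|\le c\Sigma^{p_0-1}|\xi-Dv| .
\]
By \eqref{h1}, $\int_{D_3}\av{F_1}\,dy\le2\tau$, and so $\int_{D_3}F_1(Dv)\,dy\le2\tau+cJ\le c\tau$. Lemma~\ref{lem-lip} gives $|Dv|\le1+c_3\tau$ in $D_1$. Thus $F_\kappa(Dv)=0$ in $D_1$ if $\kappa\ge1+c_3\tau$. For such $\kappa$, the equi-integrability in \eqref{tight} yields
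\[
\lim_j\int_{B_1}\big((|Dz_j|/\kappa)^{p_j-1}-1\big)_+dy=\int_{D_1}\av{F_\kappa}\,dy\le cJ\le c_4t .
\]
The constants $c_3$ and $c_4$ depend only on $\data$. With $c_*=1+c_3+9^nc_4$, scaling back proves \eqref{concl} for large $j$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-main}

Let $u$, $u_i$ and $\mu_i$ be as in Definition~\ref{def-sol}. Throughout this section $L\le1$. Hence $\omega(d)\le1/\log\frac1d$ for $d\le R$, and $\omega(d)\le\delta_0$ if in addition $d\le d_*:=e^{-1/\delta_0}$.

\subsection{An $L^1$-estimate for the flux}

\begin{lemma}\label{lem-top}
Let $B$ be a ball of diameter $d\le\min\{R,d_*\}$ with $\omega(d)\log K\le1$. Let $x_1\in\overline B$ and $\lambda_0=1+\KK_d(x_1)$. Then, for some $N_0=N_0(\data)\ge1$,
\begin{equation}\label{top}
\fint_B\Big(\frac{|Du|}{\lambda_0}\Big)^{p(x)-1}dx\le c,\qquad\fint_B|Du|^{p(x)-1}dx\le(Kd^{-n})^{N_0}.
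\end{equation}
Moreover, $\EE_\lambda[u_i]\to\EE_\lambda[u]$ in $L^1(\R^n)$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
Since $\lambda_0\le3(Kd^{-n})^{1/(p^--1)}$, we have $\lambda_0^{\omega(d)}\le c$. Write $B=B_r(\bar x)$, let $l$ be a median of $u_i$ over $B$, and set $z(y)=(u_i(\bar x+ry)-l)/(\lambda_0r)$. Note that $\limsup_i\nu_{\mu_i}(\OO)\le m<\lambda_0^{p(x_1)-1}d^{n-1}$ and $E\le\lambda_0^{p(x_1)}d^n$. For large $i$ and all $k\ge1$, \eqref{energy} therefore gives
\[
\int_{B_1}|DT_k(z)|^{p(\bar x+ry)}dy\le c\lambda_0^{-p(x_1)}r^{-n}\big(k\lambda_0r\,\nu_{\mu_i}(\OO)+E\big)\le ck .
\]
By Lemma~\ref{lem-weak}, $\fint_B(|Du_i|/\lambda_0)^{(1+\theta)(p(x)-1)}dx\le c$. Fatou's lemma gives the first estimate in \eqref{top}. The second follows from the bound on $\lambda_0$ and $K\ge e$. Finitely many such balls cover $\OO$, so $|Du_i|^{p(\cdot)-1}$ is equi-integrable. Vitali's convergence theorem gives the last assertion.
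\end{proof}

\subsection{Covering argument}

We use the level set method of \cite{CP,AM}, with enlarged dyadic cubes as in \cite{DS}. Here the ratio of consecutive levels is close to $1$.

\begin{lemma}\label{lem-cover}
Let $w\in A_\infty$ and $0<q<\infty$. There are $\gamma_1=\gamma_1(\data,w)\in(0,1]$ and $\delta=\delta(\data,q,w)>0$ with the following property. Suppose that $(\ma,\OO)$ is $(\delta,R)$-vanishing, and that $\varrho\in(0,R]$, $S\ge K$ and $\beta\ge0$ satisfy
\begin{gather}
\fint_B|Du|^{p(x)-1}dx\le Sd^{-\beta}\quad\text{for all balls $B$ of diameter }d\le\min\{\varrho,d_*\},\label{morrey}\\
\omega(\varrho)\log S\le\frac{\gamma_1}{1+q},\qquad\beta L\le\frac{\gamma_1}{1+q}.\label{small2}
\end{gather}
Then \eqref{est2} holds with $c=c(\data,q,w)$.
\end{lemma}

\begin{proof}
Set
\[
\tau=\frac1{3c_*(1+q)},\quad\Theta=1+c_*\tau,\quad t=\kappa\tau,\quad\gamma_1=\min\Big\{1,\frac{\kappa(p^--1)}{12c_*}\Big\},
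\]
where $\kappa=\kappa(\data,w)\in(0,1]$ is fixed in Step 2. Note that $\Theta^q\le e^{1/3}<\frac32$. Let $\delta$ be given by Lemma~\ref{lem-comp}. We then choose $\varepsilon_0\le e^{-1/\delta}$, and after it $\varepsilon_1<1$, small in dependence on $\data$, $q$ and $w$.

Fix a dyadic lattice containing cubes of side $l_0=\varepsilon_0\varrho/(6\sqrt n)$. Write $\EE_\lambda=\EE_\lambda[u]$. Call a cube $Q$ of the lattice, of side $l$, \emph{$\lambda$-heavy} if
\[
l\le l_0,\qquad Q\cap\OO\ne\emptyset,\qquad\int_{3Q}\EE_\lambda\,dx>\tau(l/200)^n .
\]
Let $\mathcal O_\lambda$ be the union of the $\lambda$-heavy cubes. It is the disjoint union of the maximal ones. Put $H=\HH+\KK_\varrho$ and $\mathcal F_\lambda=\{x\in\OO:H(x)>\varepsilon_1\lambda\}$. We claim that
\begin{equation}\label{good}
w(\mathcal O_{\Theta\lambda})\le\tfrac12w(\mathcal O_\lambda)+c(n,w)\,w(\mathcal F_\lambda)\qquad\text{for all }\lambda>0 .
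\end{equation}
Every $\Theta\lambda$-heavy cube is $\lambda$-heavy, and so lies in a maximal $\lambda$-heavy cube $Q$. If $3Q\cap\OO\subset\mathcal F_\lambda$, then $\M\chi_{\mathcal F_\lambda}\ge1/c(n)$ on $Q$ by \eqref{density}. The union of all such $Q$ therefore has $w$-measure at most $c(n,w)w(\mathcal F_\lambda)$.

Now let $Q$ be a maximal $\lambda$-heavy cube, of side $l$, such that $H(x_1)\le\varepsilon_1\lambda$ for some $x_1\in3Q\cap\OO$. In particular $\lambda\ge1$. For \eqref{good} it suffices to show that $w(\mathcal O_{\Theta\lambda}\cap Q)\le\frac12w(Q)$.

\emph{Step 1. The hypotheses of Lemma~\ref{lem-comp}.} Let $\hat Q$ be the parent of $Q$, and let $B_Q$ be the ball circumscribed about $3\hat Q$. Its diameter is $d=6\sqrt n\,l\le\varepsilon_0\varrho$, so $\omega(d)\le1/\log\frac1{\varepsilon_0}\le\delta$. Since $Q$ is heavy, \eqref{morrey} gives $\tau\lambda^{p^--1}\le cSd^{-\beta}$. By \eqref{small2}, for small $\varepsilon_0$,
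\begin{equation}\label{osc}
\omega(d)\log\lambda\le\frac1{p^--1}\Big(\frac{2\gamma_1}{1+q}+\frac{\log(c/\tau)}{\log(1/\varepsilon_0)}\Big)\le t .
\end{equation}

Suppose that $l=l_0$. Then $\lambda_0=1+\KK_d(x_1)\le\varepsilon_0^{-n/(p^--1)}\varepsilon_1\lambda$, which is at most $\lambda$ for small $\varepsilon_1$. Lemma~\ref{lem-top} gives $\fint_{B_Q}\EE_\lambda\,dx\le c\varepsilon_0^{-n}\varepsilon_1^{p^--1}$. For small $\varepsilon_1$ this contradicts the heaviness of $Q$. Hence $l<l_0$. By maximality, with $r=l/100$,
\[
\int_{3\hat Q}\EE_\lambda\,dx\le\tau r^n .
\]

Let $x_0\in3Q\cap\OO$, so that $B_{80r}(x_0)\subset3\hat Q$. From $\HH(x_1)\le\varepsilon_1\lambda$ and \eqref{osc} we get
\[
\nu(\overline{B_Q})\le c\varepsilon_1^{p^--1}\lambda^{p(x_0)-1}r^{n-1},\qquad\int_{B_Q}G\,dx\le c\varepsilon_1^{p^--1}\lambda^{p(x_0)}r^n .
\]
We require $c\varepsilon_1^{p^--1}\le\delta/2$. By Definition~\ref{def-sol} and Lemma~\ref{lem-top}, conditions \eqref{h1} and \eqref{h2} then hold for $z=u_i$, $f=\mu_i$ and all large $i$.

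\emph{Step 2. Decay in $Q$.} Applying Lemma~\ref{lem-comp} and letting $i\to\infty$, we get $\int_{B_r(x_0)}\EE_{\Theta\lambda}\,dx\le c_*tr^n$. At most $c(n)$ such balls cover $3Q\cap\OO$, so $\int_{3Q}\EE_{\Theta\lambda}\,dx\le ct|Q|$. If $Q'\subset Q$ is $\Theta\lambda$-heavy, then $3Q'\subset3Q$ and $\M(\chi_{3Q}\EE_{\Theta\lambda})\ge\tau/c(n)$ on $Q'$. The weak $(1,1)$ inequality gives
\[
|\mathcal O_{\Theta\lambda}\cap Q|\le c\,\frac t\tau|Q|=c\kappa|Q|,\qquad c=c(\data).
\]
Choosing $c\kappa\le\varepsilon_w$ proves \eqref{good}.

\emph{Step 3. Integration.} The sets $\mathcal O_\lambda$ lie in a fixed bounded set, so $I_T=\int_0^T\lambda^{q-1}w(\mathcal O_\lambda)\,d\lambda$ is finite. By \eqref{good} and $\Theta^q<\frac32$,
\[
I_T\le\tfrac34I_T+c(\data,q,w)\int_\OO H^qw\,dx .
\]
Where $|Du|>2^{1/(p^--1)}\lambda$ we have $\EE_\lambda>1$. By Lebesgue's differentiation theorem, almost every such point belongs to $\mathcal O_\lambda$. Absorbing $\frac34I_T$ and letting $T\to\infty$ gives \eqref{est2}.
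\end{proof}

\subsection{Proof of Theorem~\ref{main}}

For (ii), put $\gamma=\gamma_1/(nN_0)$. By Lemma~\ref{lem-top}, \eqref{morrey} holds with $S=K^{N_0}$ and $\beta=nN_0$. Condition \eqref{small2} follows from \eqref{small}, and Lemma~\ref{lem-cover} gives \eqref{est2}.

For (i), take $w\equiv1$ and
\[
L_0=\min\Big\{\frac\gamma{1+2p^+},\frac{\gamma_1}{4np^+}\Big\}.
\]
Constants may now depend on $q$, $R$ and $\OO$. We may assume that $X=1+\|\HH\|_{L^q(\OO)}$ is finite. On $\OO$ we have $m\le c\M_1(\nu)$ and $E\le c\M(G)$. Hence
\begin{equation}\label{KX}
K\le cX^{p^+},\qquad\KK_\varrho\le c\varrho^{-n/(p^--1)}\HH\quad\text{in }\OO .
\end{equation}
If $q\le2p^+$, then $\varrho=R/K$ satisfies \eqref{small}, and \eqref{est1} follows from (ii) and \eqref{KX}.

Let $q>2p^+$, and suppose that \eqref{est1} is known for $q/2$. Then $Y=1+\|Du\|_{L^{q/2}(\OO)}$ is at most a constant times a power of $X$. For a ball $B$ of diameter $d\le1$, H\"older's inequality gives
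\[
\fint_B|Du|^{p(x)-1}dx\le\Big(\fint_B(1+|Du|)^{q/2}dx\Big)^{2p^+/q}\le cY^{p^+}d^{-2np^+/q}.
\]
Thus \eqref{morrey} holds with $S=cKY^{p^+}$ and $\beta=2np^+/q$. With $\varrho=RS^{-(1+q)}$,
\[
\beta L\le\frac{\gamma_1}{2q}\le\frac{\gamma_1}{1+q},\qquad\omega(\varrho)\log S\le\frac L{1+q}\le\frac{\gamma_1}{1+q}.
\]
Lemma~\ref{lem-cover} and \eqref{KX} give \eqref{est1} for $q$. Every $q$ is reached in finitely many doublings, and we take the smallest of the corresponding values of $\delta$. \qed

\section{Proof of Theorem~\ref{sharp}}\label{sec-sharp}

We start from a homogeneous solution of a linear equation $\ddiv(\sigma DU)=0$, in the tradition of \cite{Mey,PS}. We then choose the exponent so that $|Du|^{p(x)-2}$ reproduces $\sigma$. In this section $C$ denotes an absolute constant.

\emph{Step 1. A singular linear solution.} Let $0<\alpha<1$, $\beta=1-\alpha$ and $\kappa=-\frac{1-\beta^2}{9-\beta^2}\in(-\frac19,0)$. In polar coordinates $(r,\vartheta)$ put
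\begin{gather*}
\Phi=\cos\vartheta+\kappa\cos3\vartheta,\qquad P=1+3\kappa(4\cos^2\vartheta-1)>0,\\
U=r^\beta\Phi,\qquad\sigma=P^{-(9-\beta^2)/6}.
\end{gather*}
Then $\Phi'=-P\sin\vartheta$ and
\[
\Phi''+\beta^2\Phi=-4(1-\beta^2)\cos\vartheta\sin^2\vartheta=-(\log\sigma)'\Phi' .
\]
Hence $\ddiv(\sigma DU)=0$ away from the origin. As $\Phi$ and $\Phi'$ have no common zero, $|DU|$ is comparable to $r^{-\alpha}$. In particular, the equation holds weakly in $\R^2$. Note that $U$ is odd and $\sigma$ is even in $x_1$.

\emph{Step 2. Regularization for small $\alpha$.} Let $\alpha\le\alpha_0$, where $\alpha_0<1$ is a small absolute constant. Put $U_1=x_1+\chi_0(U-x_1)$, where $\chi_0$ is smooth and radial, vanishes on $B_{1/2}$, and equals $1$ outside $B_1$. Since $|\kappa|\le\alpha$, we have $\|U_1-x_1\|_{C^3(B_5)}\le C\alpha$. Outside $B_1$,
\[
|DU_1-r^{-\alpha}\me_1|+r|D^2U_1|\le C\alpha r^{-\alpha},\qquad|\log\sigma|+r|D\log\sigma|\le C\alpha .
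\]
So the integral curves of $DU_1$ are graphs over the whole $x_1$-axis, have slope at most $C\alpha$, and are symmetric under $x_1\mapsto-x_1$. Define $\sigma_1$ by solving
\[
DU_1\cdot D\log\sigma_1=-\Delta U_1,\qquad\sigma_1=\sigma\ \text{ on }\{x_1=-2\},
\]
along these curves. Then $\sigma_1$ is smooth and $\ddiv(\sigma_1DU_1)=0$. It is even in $x_1$, because $\Delta U_1/\partial_1U_1$ is odd.

If $|x|\ge3$ and $x_1\le0$, the arc joining $x$ to $\{x_1=-2\}$ misses $B_1$, and so $\sigma_1(x)=\sigma(x)$. By symmetry, $\sigma_1=\sigma$ outside $B_3$. The arcs joining points of $B_3$ to $\{x_1=-2\}$ stay in $B_5$. Integrating the transport equation and its derivative along them, we conclude that $|\log\sigma_1|+|D\log\sigma_1|\le C\alpha$ on $\R^2$.

For $0<\epsilon\le\frac1{12}$ set $U_\epsilon(x)=\epsilon^\beta U_1(x/\epsilon)$ and $\sigma_\epsilon(x)=\sigma_1(x/\epsilon)$. These functions agree with $U$ and $\sigma$ outside $B_{1/4}$, and
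\begin{equation}\label{reg}
\begin{gathered}
|DU_\epsilon|\ge\tfrac12(\epsilon+|x|)^{-\alpha},\qquad\epsilon\big|D\log|DU_\epsilon|\big|\le C,\\
|\log\sigma_\epsilon|+\epsilon|D\log\sigma_\epsilon|\le C\alpha .
\end{gathered}
\end{equation}
For arbitrary $\alpha\in(0,1)$ we also allow $\epsilon=0$, with $U_0=U$ and $\sigma_0=\sigma$.

\emph{Step 3. The exponent.} Fix $\chi\in C_c^\infty(B_{1/2};[0,1])$ equal to $1$ on $B_{1/4}$, and $\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. The function $\mu_0=-\ddiv(\sigma_\epsilon^\chi D(\zeta U_\epsilon))$ belongs to $C_c^\infty(B_1)$, vanishes in $B_{1/4}$ and does not depend on $\epsilon$. If $\alpha\le\alpha_0$, then $|\mu_0|\le C$. For large $\lambda$ and $0<\rho\le1$, define
\begin{gather*}
u(x)=\lambda\rho\,(\zeta U_\epsilon)(x/\rho),\qquad\mu(x)=\frac\lambda\rho\,\mu_0(x/\rho),\\
p(x)=2+\Big(\frac{\chi\log\sigma_\epsilon}{\log(\lambda|DU_\epsilon|)}\Big)(x/\rho).
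\end{gather*}
Here $p=2$ outside $B_{\rho/2}$, and $p(0)=2$ if $\epsilon=0$. For large $\lambda$ we have $|p-2|\le\frac14$. By construction, $|Du|^{p(x)-2}Du=\sigma_\epsilon^\chi(x/\rho)Du$. Thus $u$ is bounded, has compact support and finite energy, and solves \eqref{eq}.

\emph{Step 4. Proof of (i).} Take $\alpha=2/q$, $\epsilon=0$, $\rho=1$ and a fixed large $\lambda$. Near the origin $|Du|^q$ is comparable to $|x|^{-2}$, so $Du\notin L^q(\OO)$. For $0<|x|<\frac12$ we have $|p(x)-2|\le c(q)/\log\frac1{|x|}$ and $|Dp(x)|\le c(q)/|x|$. Let $d=|x-y|$ be small. Using the first bound if $|x|\le\sqrt d$, and the second otherwise, we get $|p(x)-p(y)|\le c(q)/\log\frac1d$. So $p(\cdot)$ is log-H\"older continuous.

\emph{Step 5. Proof of (ii) and (iii).} Let $q\ge q_0:=4/\alpha_0$, $\alpha=4/q$ and $\epsilon>0$. By \eqref{reg}, for all $\lambda$ above an absolute constant,
\begin{equation}\label{modulus}
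|p(x)-p(y)|\le\frac{C_1}{q\log\lambda}\min\Big\{1,\frac{|x-y|}{\epsilon\rho}\Big\},
\end{equation}
with an absolute constant $C_1$. Also $|\mu|(\OO)\le C\lambda\rho$ and $\M_1(\mu)(x)\le C\lambda\rho/(\rho+|x|)$. Since $q>2$, $|p-2|\le C/\log\lambda$, and $p=2$ outside $B_\rho$, it follows that
\[
\int_\OO\M_1(\mu)^{\frac q{p(x)-1}}dx\le c(q)\lambda^q\rho^2 .
\]
On the other hand, \eqref{reg} and $\alpha q=4$ give $\int_{B_{\epsilon\rho}}|Du|^qdx\ge\lambda^q\rho^2\epsilon^{-2}/c(q)$. Therefore
\[
\mathcal R_q\ge\epsilon^{-2}/c(q)\qquad\text{whenever }\lambda\rho\ge1 .
\]

Fix a large absolute constant $C_0\ge2C_1$. For (ii), take $\rho=\epsilon=1/\lambda$. Then $|\mu|(\OO)\le C_0$ and $\mathcal R_q\to\infty$ as $\lambda\to\infty$. The required modulus follows from \eqref{modulus}, because $\min\{1,\lambda^2r\}\log\frac1r\le2\log\lambda$ for $0<r\le\frac14$.

For (iii), take $\rho=1$ and define $\epsilon$ by $\omega(\epsilon)\log\lambda=C_0/q$. Then $\epsilon\le\frac1{12}$ for large $\lambda$. By \eqref{modulus} and the concavity of $\omega$,
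\[
|p(x)-p(y)|\le\omega(\epsilon)\min\{1,|x-y|/\epsilon\}\le\omega(|x-y|).
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AM} E. Acerbi and G. Mingione, \emph{Gradient estimates for the $p(x)$-Laplacean system}, J. Reine Angew. Math. \textbf{584} (2005).

\bibitem{BBDL} A. Kh. Balci, S.-S. Byun, L. Diening and H.-S. Lee, \emph{Global maximal regularity for equations with degenerate weights}, arXiv:2201.03524.

\bibitem{BDGP} A. Kh. Balci, L. Diening, R. Giova and A. Passarelli di Napoli, \emph{Elliptic equations with degenerate weights}, SIAM J. Math. Anal. \textbf{54} (2022).

\bibitem{B6} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre and J. L. V\'azquez, \emph{An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{22} (1995).

\bibitem{BD} T. A. Bui and X. T. Duong, \emph{Weighted variable exponent Sobolev estimates for elliptic equations with non-standard growth and measure data}, arXiv:1701.00952.

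\bibitem{BCP} S.-S. Byun, Y. Cho and J.-T. Park, \emph{Nonlinear gradient estimates for elliptic double obstacle problems with measure data}, arXiv:1912.04073.

\bibitem{BOP} S.-S. Byun, J. Ok and J.-T. Park, \emph{Regularity estimates for quasilinear elliptic equations with variable growth involving measure data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017).

\bibitem{BSY1} S.-S. Byun, K. Song and Y. Youn, \emph{Potential estimates for elliptic measure data problems with irregular obstacles}, Math. Ann. \textbf{387} (2023).

\bibitem{BSY2} S.-S. Byun, K. Song and Y. Youn, \emph{Singular elliptic measure data problems with irregular obstacles}, arXiv:2309.09835.

\bibitem{CP} L. A. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998).

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev spaces with variable exponents}, Lecture Notes in Math. 2017, Springer, 2011.

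\bibitem{DS} L. Diening and S. Schwarzacher, \emph{Global gradient estimates for the $p(\cdot)$-Laplacian}, arXiv:1312.5570.

\bibitem{DHM} G. Dolzmann, N. Hungerb\"uhler and S. M\"uller, \emph{Non-linear elliptic systems with measure-valued right hand side}, Math. Z. \textbf{226} (1997).

\bibitem{Giu} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem{KM} T. Kuusi and G. Mingione, \emph{Vectorial nonlinear potential theory}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem{Lie} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{12} (1988).

\bibitem{Mey} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3) \textbf{17} (1963).

\bibitem{Mul} S. M\"uller, \emph{Variational models for microstructure and phase transitions}, in Lecture Notes in Math. 1713, Springer, 1999.

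\bibitem{NP} Q.-H. Nguyen and N. C. Phuc, \emph{A comparison estimate for singular $p$-Laplace equations and its consequences}, arXiv:2202.11318.

\bibitem{PS} L. C. Piccinini and S. Spagnolo, \emph{On the H\"older continuity of solutions of second order elliptic equations in two variables}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3) \textbf{26} (1972).

\bibitem{Sch} C. Scheven, \emph{Gradient potential estimates in non-linear elliptic obstacle problems with measure data}, J. Funct. Anal. \textbf{262} (2012).

\bibitem{Tol} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984).

\bibitem{TNH} M.-P. Tran, T.-N. Nguyen and P.-N. Huynh, \emph{Calder\'on--Zygmund-type estimates for singular quasilinear elliptic obstacle problems with measure data}, arXiv:2109.01026.

\bibitem{XF} Q. Xiong and X. Fu, \emph{Global weighted gradient estimates for double obstacle problems with Orlicz growth}, arXiv:2608.27935.

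\end{thebibliography}

\end{document}
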